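\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newenvironment{defin}{\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{nota}{\medskip\noindent{\bf Notation.}}{\par\medskip}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\par\medskip}

\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\fp{{\mathfrak p}}\def\fg{{\mathfrak g}}\def\fa{{\mathfrak a}}
\def\fs{{\mathfrak s}}\def\fl{{\mathfrak l}}
\def\cN{{\mathcal N}}\def\cW{{\mathcal W}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title{Moment Polytopes and\\ the Fermionic Exchange Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
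\maketitle

\begin{abstract}
Let $F$ be the Levy functional of an interaction $W$ between $N$ fermions in $r$ orbitals. Its gradient is expected to diverge repulsively, like $d^{-1/2}$, at distance $d$ from a generalized Pauli constraint. We prove this law and compute its coefficient. For almost every two-body interaction, the coefficient is positive almost everywhere on each facet containing simple spectra. The underlying square-root expansion holds at every point of the moment polytope of any representation of a compact connected group.

We also show that, for $3\le N\le r-3$, $r\ge7$ and any $W$ which is not a one-body operator, a generic one-body potential has no pinned eigenstate and is determined, up to a constant, by its ground state density matrix.
\end{abstract}

\section{Introduction}

This article concerns the minimum of a Hermitian form on the fibers of a moment map, near the boundary of the moment polytope. We first describe the case of fermions, where the question arose.

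\medskip
Let $V=\Lambda^N\CC^r$ and let $W$ be a Hermitian operator on $V$. For a one-body density matrix $\rho$, let $F(\rho)$ be the minimum of $\la\psi,W\psi\ra$ over the unit vectors $\psi$ with density matrix $\rho$. This is Levy's functional \cite{Levy}. The vectors attaining the minimum are called {\it minimizers}. The possible spectra $n_1\ge\dots\ge n_r$ of $\rho$ form a convex polytope $\Delta_{N,r}$, whose defining inequalities are the generalized Pauli constraints \cite{AK}. Our question is:

\begin{center}
How does $F$ behave when a generalized Pauli constraint is almost saturated?
\end{center}

For translation invariant lattice models, C.~Schilling and R.~Schilling \cite{SS} found that the gradient of $F$ diverges and pushes the spectrum away from the boundary. They called this the {\it exchange force}. In those models the natural orbitals are fixed by symmetry and the potentials commute. The general case, in which the orbitals can rotate, has remained open (see \cite{LCS,Wang}).

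To state the answer we fix some notation. Choose any orthonormal basis of $\CC^r$ and write $F(n)$ for the value of $F$ at the diagonal matrix with entries $n_i$. Let $|J\ra$ be the Slater determinants of this basis and $a_i^\dagger,a_i$ the creation and annihilation operators. Consider a facet of $\Delta_{N,r}$, given by
$$D(n)=\kappa_0+\sum_i\kappa_in_i\ge0,$$
and set $D_J=\kappa_0+\sum_{j\in J}\kappa_j$.

\begin{theoi}\label{thi:facet}
Let $n$ lie in the relative interior of the facet, with $n_1>\dots>n_r$. Fix $n'\in\Delta_{N,r}$ with $D(n')>0$, and let $n(\eps)$ be the point of the segment $[n,n']$ where $D=\eps$. Then
$$F(n(\eps))=F(n)-2\sqrt{g\eps}+o(\sqrt\eps),$$
where $g$ is the maximum, over the minimizers $\psi$ at $n$, of the nonnegative numbers
$$
\sum_{J:\,D_J\ne0}\frac{|\la J|W\psi\ra|^2}{D_J}
+\sum_{i<j:\ \kappa_i\ne\kappa_j}
\frac{|\la\psi,[W,a_i^\dagger a_j]\psi\ra|^2}{(\kappa_i-\kappa_j)(n_i-n_j)} .
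$$
\end{theoi}

At a general point of a facet, the expansion can also be differentiated: the potential producing $n(\eps)$ is asymptotic to $\sqrt{g/\eps}\,D$ (Theorem~\ref{th:pot}).

The closest earlier result is due to Wang. He proved the corresponding formula for abelian groups, at the regular values of the density map of the facet \cite[Theorem~4.8]{Wang}; see also \cite{WS}. For nonabelian groups he obtained an expression by formal perturbation theory. In the abelian case only the first sum occurs and its denominators are positive. In Theorem~\ref{thi:facet} both sums may contain terms of both signs. Without translation symmetry, the force had been found for dimers \cite{BWMS,LCS}, and by Maci\k{a}\.zek \cite{Mac} near condensates and Hartree--Fock states, by means of trial states.

\medskip
There is a force only if $g\ne0$. Our second result shows that no constraint escapes it. A {\it two-body interaction} is a Hermitian operator of degree at most two in the $a_i^\dagger a_j$.

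\begin{theoi}\label{thi:generic}
For every $n$ as in Theorem~\ref{thi:facet}, we have $g>0$ for almost every two-body interaction $W$. Hence, for almost every such $W$, we have $g>0$ for almost every such $n$ and almost every choice of natural orbitals.
\end{theoi}

Some condition on $W$ is needed, since $g=0$ if $W$ is a one-body operator. If one varies the external potential instead of the density matrix, this is the only exception.

\begin{theoi}\label{thi:all}
Assume $3\le N\le r-3$ and $r\ge7$. Let $W$ be any Hermitian operator which is not a one-body operator. For all Hermitian one-body operators $h$ outside a proper real algebraic subset:
\begin{enumerate}
\item the eigenvalues of $W+h$ are simple, and no eigenvector of $W+h$ is an eigenvector of a nonscalar Hermitian one-body operator;
\item the density matrix of each eigenvector is an interior point of the domain of $F$, within the Hermitian matrices of trace $N$;
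\item the density matrix of the ground state determines $h$, among all Hermitian one-body operators, up to a constant.
\end{enumerate}
\end{theoi}

The last assertion is a generic Hohenberg--Kohn theorem for nonlocal potentials. Gilbert's theorem \cite{Gil} recovers the ground state from its density matrix, but not the potential. Theorem~\ref{thi:all} also gives a version of Theorem~\ref{thi:generic} for each fixed $W$ (Corollary~\ref{cor:fixed}).

\medskip
Theorems~\ref{thi:facet} and \ref{thi:generic} are proved in a general setting, which includes bosons and spin systems. Let $V$ be a unitary representation of a compact connected Lie group $K$. Then $\fp=i\operatorname{Lie}K$ acts by Hermitian operators, and the moment map is
$$\mu:V\longrightarrow\fp^*,\qquad \mu(\psi)(X)=\la\psi,X\psi\ra .$$
The image of the unit sphere meets the dominant chamber in a convex polytope $\Delta$ \cite{Kir}. We define $F$ as before and denote by $K_\rho$ the stabilizer of $\rho\in\fp^*$.

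\begin{theoi}\label{thi:general}
Let $\rho$ be any point of $\Delta$ and $\eta$ any element of the tangent cone of $\Delta$ at $\rho$. Then
$$\min_{l\in K_\rho}F(\rho+\eps\, l\eta)=F(\rho)-G(\rho,\eta)\sqrt\eps+o(\sqrt\eps),$$
where $G(\rho,\eta)\ge0$ is given by formula~\eqref{eq:G}. If $\eta$ is in the relative interior of the tangent cone, then $G(\rho,\eta)=0$ if and only if each minimizer at $\rho$ is an eigenvector of $W+h$ for some $h\in\fp$.
\end{theoi}

If $\rho$ is regular, that is, if $K_\rho$ is a torus, the left-hand side is just $F(\rho+\eps\eta)$. At a degenerate spectrum, the minimum chooses the orbitals inside the eigenspaces. Nothing is assumed about the face containing $\rho$, the smoothness of the fiber or the uniqueness of the minimizer.

\medskip
Section~\ref{sec:model} recalls the local model of a moment map and proves an error bound. Section~\ref{sec:exp} contains the proof of Theorem~\ref{thi:general}. The coefficient is computed on facets in Section~\ref{sec:facets}, and two-body interactions are treated in Section~\ref{sec:two}. In Section~\ref{sec:fermions} we return to fermions and prove Theorem~\ref{thi:all}.

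\medskip
\noindent{\bf Convention.} All vector spaces have finite dimension. After multiplying $K$ by a circle, we assume that a central element $1\in\fp$ acts on $V$ as the identity. In particular, the fibers of $\mu$ over $\Delta$ consist of unit vectors. Hermitian products are linear in the second variable.

\section{Preliminaries on moment maps}\label{sec:model}

\begin{nota}
We fix a maximal torus $T$ of $K$ and set $\fa=i\operatorname{Lie}T$ and $\fg=\fp\oplus i\fp$. For $\psi\in V$, set
$$
\fs_\psi=\{X\in\fp: X\psi=0\},\qquad
Z_\psi=\ker d\mu_\psi=\{a\in V:\ \re\la X\psi,a\ra=0\ \ \forall X\in\fp\}.
$$
Thus $Z_\psi$ is the real orthogonal complement of $\fp\psi$, and $\mu$ is a submersion at $\psi$ if and only if $\fs_\psi=0$. We define $q_\psi:Z_\psi\to\fs_\psi^*$ by $q_\psi(a)(X)=\la a,Xa\ra$.
\end{nota}

\subsection{The local model}

Let $\rho=\mu(\psi)$ be dominant. Set $L=K_\rho$ and $\fl=i\operatorname{Lie}L$, and let $H\subset L$ be the stabilizer of $\psi$. An invariant scalar product gives $\fl^*=\fs_\psi^\perp\oplus\fs_\psi^*\subset\fp^*$. The following statement combines the symplectic cross-section theorem with the normal form of Marle and Guillemin--Sternberg (see \cite{GS} and \cite[\S6]{Sj}). It holds for any unitary representation.

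\begin{prop}\label{prop:model}
There is an $H$-stable complement $\cN$ of $i\fl\psi$ in $Z_\psi$ with the following properties.
\begin{enumerate}
\item The space $\cN$ has a structure of unitary $H$-module whose moment map is $q_\psi$.
\item There is an $L$-equivariant diffeomorphism $\varphi$ from a neighborhood of the zero section of $M=L\times_H(\fs_\psi^\perp\times\cN)$ onto a neighborhood of $L\psi$ in $\mu^{-1}(\fl^*)$ such that
$$\mu(\varphi[l,\nu,a])=\rho+l(\nu+q_\psi(a)),\qquad \varphi[1,0,a]=\psi+a+O(|a|^2).$$
\end{enumerate}
\end{prop}

The complex structure of $\cN$ need not be the one induced by $V$. For $X\in\fs_\psi$, $Y\in\fl$ and $a\in Z_\psi$ we have $\re\la a,iXY\psi\ra=\re\la a,i[X,Y]\psi\ra=0$. Hence $q_\psi$ is invariant under translation by $i\fl\psi$.

The space $M$ is a Hamiltonian $L$-manifold with moment map $l(\nu+q_\psi(a))$. We call the intersection of the image of this map with the dominant chamber of $L$ the {\it cone of $M$}. We use the local convexity theorem in the following form \cite[\S6]{Sj}.

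\begin{prop}\label{prop:cone}
For any compact connected group $L$, any closed subgroup $H$ and any unitary $H$-module $\cN$, the cone of the corresponding model $M$ is convex. In Proposition~\ref{prop:model}, if $\rho\in\Delta$, this cone is $C_\rho+\RR\rho$, where $C_\rho$ is the tangent cone of $\Delta$ at $\rho$.
\end{prop}

\subsection{An error bound}

The next estimate is close to the gradient inequality studied by Neeman \cite{Nee}. The exponent is what matters for us.

\begin{lemma}\label{lem:error}
Let $q$ be the moment map of a unitary representation $\cN$ of a compact Lie group $H$. There is a constant $c$ such that
$$\operatorname{dist}(a,q^{-1}(0))\le c\,|q(a)|^{1/2}\qquad\text{for all }a\in\cN .$$
\end{lemma}

\begin{proof}
We use induction on $\dim H$, the case of a finite group being trivial. We may assume that $H$ is connected and, after splitting off $\cN^H$, that it fixes no nonzero vector. By homogeneity and compactness, it suffices to prove the estimate near each unit vector $a_0$. This is clear if $q(a_0)\ne0$.

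If $q(a_0)=0$, apply Proposition~\ref{prop:model} to the $H$-module $\cN$ at $a_0$. A point near $a_0$ can be written $a=\varphi[h,\nu,b]$, with $q(a)=h(\nu+q'(b))$. Here $q'$ is the moment map of a representation of the stabilizer of $a_0$, which has smaller dimension than $H$. Both $|\nu|$ and $|q'(b)|$ are at most $|q(a)|$. By induction there is $b'$ with $q'(b')=0$ and $|b-b'|=O(|q(a)|^{1/2})$. Then $\varphi[h,0,b']$ is a zero of $q$ at distance $O(|q(a)|^{1/2})$ from $a$.
\end{proof}

\section{The square-root expansion}\label{sec:exp}

\begin{nota}
We fix a Hermitian operator $W$ on $V$ and write $E(\psi)=\la\psi,W\psi\ra$. The differential of $E$ at $\psi$ is $\ell_\psi(a)=2\re\la W\psi,a\ra$.
\end{nota}

In this section $\rho\in\Delta$, $\eta\in C_\rho$ and $L=K_\rho$.

\subsection{The coefficient}

\begin{defin}
For a minimizer $\psi$ at $\rho$, let $A(\psi,\eta)$ be the set of $a\in Z_\psi$ such that $q_\psi(a)$ is the restriction to $\fs_\psi$ of an element of the orbit $L\eta$. We set
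\begin{equation}\label{eq:G}
G(\psi,\eta)=\sup_{a\in A(\psi,\eta)}-\ell_\psi(a),\qquad
G(\rho,\eta)=\sup_{\psi\text{ minimizer}}G(\psi,\eta).
\end{equation}
\end{defin}

The set $A(\psi,\eta)$ is nonempty by Proposition~\ref{prop:cone}, and it is stable under $a\mapsto-a$. So $G(\psi,\eta)\ge0$.

\begin{lemma}\label{lem:ell}
Let $\psi$ be a minimizer. Then $\ell_\psi$ vanishes on $i\fl\psi$ and on $q_\psi^{-1}(0)$. Moreover $G(\psi,\eta)$ is finite.
\end{lemma}

\begin{proof}
The orbit $L\psi$ is contained in $\mu^{-1}(\rho)$. So is the curve $s\mapsto\varphi[1,0,sa]$, for small real $s$, if $a\in\cN$ and $q_\psi(a)=0$. The function $E$ is minimal at $\psi$ on both, which gives the first assertion. Lemma~\ref{lem:error} now yields $|\ell_\psi(a)|=O(|q_\psi(a)|^{1/2})$ on $Z_\psi$, and the second assertion follows.
\end{proof}

In particular, the first supremum in \eqref{eq:G} can be taken over $A(\psi,\eta)\cap\cN$.

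\subsection{The expansion}

\begin{theo}\label{th:exp}
Set $f(\eps)=\min_{l\in L}F(\rho+\eps\,l\eta)$. The second supremum in \eqref{eq:G} is attained, and
$$f(\eps)=F(\rho)-G(\rho,\eta)\sqrt\eps+o(\sqrt\eps).$$
\end{theo}

\begin{proof}
Let $\psi$ be a minimizer and $a\in A(\psi,\eta)\cap\cN$. Write $l\eta=\nu+q_\psi(a)$ with $l\in L$ and $\nu\in\fs_\psi^\perp$. The vector $\varphi[1,\eps\nu,\sqrt\eps\,a]$ has moment $\rho+\eps\,l\eta$ and energy $F(\rho)+\sqrt\eps\,\ell_\psi(a)+O(\eps)$. Therefore
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\frac{f(\eps)-F(\rho)}{\sqrt\eps}\le-G(\rho,\eta).
\end{equation}

Conversely, let $\eps_m\to0$ and let $\psi_m$ be a vector realizing $f(\eps_m)$. After passing to a subsequence, $\psi_m$ tends to some $\psi\in\mu^{-1}(\rho)$. By \eqref{eq:upper}, $\psi$ is a minimizer. In the model at $\psi$ we can write
$$\psi_m=\varphi[l_m,\nu_m,a_m],\qquad (l_m,\nu_m,a_m)\to(1,0,0),$$
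with $\nu_m+q_\psi(a_m)\in\eps_mL\eta$. Hence $\nu_m$ and $q_\psi(a_m)$ are $O(\eps_m)$, and $a_m/\sqrt{\eps_m}\in A(\psi,\eta)$.

The distance from $\psi_m$ to $\psi$ can be much larger than $\sqrt{\eps_m}$, so we compare $\psi_m$ with a different point of the fiber. By Lemma~\ref{lem:error} there is $a'_m\in\cN$ with $q_\psi(a'_m)=0$ and $|a_m-a'_m|=O(\sqrt{\eps_m})$. The vector $\psi'_m=\varphi[l_m,0,a'_m]$ has moment $\rho$, so $E(\psi'_m)\ge F(\rho)$. Since $E\circ\varphi$ has a continuous differential,
$$E(\psi_m)-E(\psi'_m)=\ell_\psi(a_m-a'_m)+o(\sqrt{\eps_m}).$$
By Lemma~\ref{lem:ell}, $\ell_\psi(a'_m)=0$. We obtain
\begin{equation}\label{eq:lower}
\frac{f(\eps_m)-F(\rho)}{\sqrt{\eps_m}}\ \ge\ \frac{\ell_\psi(a_m)}{\sqrt{\eps_m}}+o(1)\ \ge\ -G(\psi,\eta)+o(1).
\end{equation}
Together with \eqref{eq:upper}, this shows that $G(\psi,\eta)=G(\rho,\eta)$ and that the left-hand side tends to $-G(\rho,\eta)$. Every sequence $\eps_m\to0$ has such a subsequence, so the theorem follows.
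\end{proof}

\subsection{Vanishing of the coefficient}

The next proposition completes the proof of Theorem~\ref{thi:general}.

\begin{prop}\label{prop:vanish}
Let $\psi$ be a minimizer and let $\eta$ be in the relative interior of $C_\rho$. Then $G(\psi,\eta)=0$ if and only if $W\psi\in\fp\psi$.
\end{prop}

\begin{proof}
The condition $W\psi\in\fp\psi$ says that $\ell_\psi$ vanishes on $Z_\psi$, or equivalently on $\cN$. The condition $G(\psi,\eta)=0$ says that it vanishes on the real span $\cN_1$ of $A(\psi,\eta)\cap\cN$. We show that $\cN_1=\cN$.

The set $A(\psi,\eta)\cap\cN$ is stable under $H$ and under the unit scalars of $\cN$. So $\cN_1$ is a complex submodule. Suppose that its orthogonal complement $\cN_2$ is nonzero. Let a circle act by scalars on $\cN_2$ and trivially on $\cN_1$. Then $M$ is a model for $L\times{\rm U}(1)$, and the new component of the moment map is $|a_2|^2$. Its cone is convex and projects onto $C_\rho+\RR\rho$. It contains a point $(\eta',c)$ with $c>0$.

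For small $\delta>0$ we have $\eta-\delta\eta'\in C_\rho+\RR\rho$. Adding $\delta(\eta',c)$ to a lift of this element, we get a point $(\eta,c')$ of the cone with $c'>0$. So some element of $A(\psi,\eta)\cap\cN$ has a nonzero component in $\cN_2$, a contradiction.
\end{proof}

\section{Facets}\label{sec:facets}

\begin{nota}
For $D\in\fa$ and $t\in\RR$, let $V_t$ be the $t$-eigenspace of $D$ and $\Pi_t$ the orthogonal projection onto it. An operator $A$ has {\it level} $t$ if $[D,A]=tA$, and $\fg_t$ is the space of elements of $\fg$ of level $t$. For each root $\alpha$ we choose a root vector $X_\alpha$ such that $[X_\alpha,X_\alpha^*]$ is the coroot $\alpha^\vee$.
\end{nota}

\subsection{The selection rule}

Since $1\in\fa$, each affine function on $\Delta$ has the form $\rho\mapsto\rho(D)$ with $D\in\fa$. The equality $D\psi=0$ below is the well-known selection rule for pinned states \cite{Kly}.

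\begin{lemma}\label{lem:rule}
Let $D$ be nonnegative and not identically zero on $\Delta$. Let $\rho\in\Delta$ be regular with $\rho(D)=0$, and let $\mu(\psi)=\rho$. Then $D\psi=0$. The form $\la a,Da\ra$ is nonnegative and not identically zero on $Z_\psi$.
\end{lemma}

\begin{proof}
Here $L=T$, so Proposition~\ref{prop:cone} reads
\begin{equation}\label{eq:cone}
C_\rho+\RR\rho=\fs_\psi^\perp+q_\psi(\cN).
\end{equation}
The linear form $D$ is nonnegative and not identically zero on this cone. It thus vanishes on the subspace $\fs_\psi^\perp$, that is, $D\in\fs_\psi$. The rest follows from $q_\psi(a)(D)=\la a,Da\ra$.
\end{proof}

In this situation $\fp\psi$, $Z_\psi$ and $\cN$ are stable under $\exp(i\RR D)$. Each of them is therefore the sum of its intersections with $V_0$ and $V_0^\perp$.

\subsection{A closed formula}

From now on in this section, $D$ defines a facet of $\Delta$, and $\rho$ is a regular point in the relative interior of this facet.

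\begin{theo}\label{th:facet}
For each minimizer $\psi$ at $\rho$, the number
$$
g(\psi)=\sum_{t\ne0}\frac{|\Pi_tW\psi|^2}{t}
+\sum_{\alpha:\,\alpha(D)>0}\frac{|\la\psi,[W,X_\alpha]\psi\ra|^2}{\alpha(D)\,\rho(\alpha^\vee)}
$$
is nonnegative, and $G(\psi,\eta)=2\sqrt{g(\psi)\,\eta(D)}$ for all $\eta\in C_\rho$.
\end{theo}

\begin{proof}
Set $\cN_0=\cN\cap V_0$ and $\cN_+=\cN\cap V_0^\perp$. As $i\fa\psi\subset V_0$, we have $\cN_+=Z_\psi\cap V_0^\perp$. Decompose the unitary module $\cN$ into weight spaces for the abelian algebra $\fs_\psi$, so that $q_\psi(a)=\sum_\chi|a_\chi|^2\chi$. All weights satisfy $\chi(D)\ge0$, and $\cN_0$ corresponds to those with $\chi(D)=0$. In particular $\la a,Da\ra$ is positive definite on $\cN_+$.

The left-hand side of \eqref{eq:cone} is a half-space in its linear span, bounded by $D=0$. Hence $q_\psi(\cN_0)$ is the subspace $\{D=0\}$ of the span of $q_\psi(\cN)$. This has two consequences.

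First, the weights of $\cN_0$ satisfy a linear relation whose coefficients are all positive. So the zeros of $q_\psi$ span $\cN_0$, and $\ell_\psi$ vanishes on $\cN_0$ by Lemma~\ref{lem:ell}. Second, each $a\in\cN_+$ with $\la a,Da\ra=\eta(D)$ can be completed by an element of $\cN_0$ to an element of $A(\psi,\eta)$. Thus
\begin{equation}\label{eq:plus}
G(\psi,\eta)=\sup\{-\ell_\psi(a):\ a\in\cN_+,\ \la a,Da\ra=\eta(D)\}.
\end{equation}

For $h=\sum_{\alpha(D)>0}(z_\alpha X_\alpha+\bar z_\alpha X_\alpha^*)$, set
$$b(h)=\sum_{t\neq0}t^{-1}\Pi_t(W+h)\psi,\qquad \Gamma(h)=\la b(h),Db(h)\ra .$$
Write $c_\alpha=\la\psi,[W,X_\alpha]\psi\ra$ and group the levels $t$ and $-t$ in $\Gamma(h)$. Since $\rho$ vanishes on root vectors, $\la\psi,[X_\alpha,X_\beta^*]\psi\ra=\delta_{\alpha\beta}\,\rho(\alpha^\vee)$. We find
$$
\Gamma(h)=\sum_{t\ne0}\frac{|\Pi_tW\psi|^2}{t}
+\sum_{\alpha(D)>0}\frac{2\re(z_\alpha c_\alpha)-|z_\alpha|^2\rho(\alpha^\vee)}{\alpha(D)} .
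$$
This function is stationary at $z_\alpha=\bar c_\alpha/\rho(\alpha^\vee)$, with value $g(\psi)$. Let $b$ be the corresponding vector $b(h)$.

Stationarity says that $\re\la h'\psi,b\ra=0$ for all $h'$ of the same form as $h$. This also holds for $h'\in\fp$ of level $0$, because $b\in V_0^\perp$. So $b\in\cN_+$, and $g(\psi)=\la b,Db\ra\ge0$. Finally, for $a\in\cN_+$,
$$\ell_\psi(a)=2\re\la(W+h)\psi,a\ra=2\re\la Db,a\ra .$$
We conclude by applying the Cauchy--Schwarz inequality, with its equality case, to \eqref{eq:plus}.
\end{proof}

For $K={\rm U}(r)$ and $V=\Lambda^N\CC^r$ we can take $X_\alpha=a_i^\dagger a_j$. Then $\alpha(D)=\kappa_i-\kappa_j$ and $\rho(\alpha^\vee)=n_i-n_j$. So Theorems~\ref{th:exp} and \ref{th:facet} give Theorem~\ref{thi:facet}.

\subsection{Divergence of the potential}

Let $g$ be the maximum of $g(\psi)$ over the minimizers at $\rho$, and let $\eta\in C_\rho$ satisfy $\eta(D)=1$.

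\begin{theo}\label{th:pot}
Assume that $\fs_\psi=\RR D$ for all minimizers $\psi$ at $\rho$. For small $\eps>0$, let $\psi_\eps$ be any minimizer at $\rho+\eps\eta$. There is a unique $h_\eps\in\fp$ such that $(W+h_\eps)\psi_\eps=0$, and
$$\sqrt\eps\,h_\eps\longrightarrow\sqrt g\,D .$$
If $F$ is differentiable at $\rho+\eps\eta$, its differential there is $-h_\eps$.
\end{theo}

\begin{proof}
It suffices to treat a sequence $\psi_m=\varphi[l_m,\nu_m,a_m]\to\psi$ as in the proof of Theorem~\ref{th:exp}. Write $a_m=a_m^0+a_m^+$ in $\cN_0\oplus\cN_+$. Since $\la a_m^+,Da_m^+\ra=\eps_m$, we may assume that $a_m^+/\sqrt{\eps_m}$ tends to some $a\in\cN_+$. Then $\la a,Da\ra=1$, and $\ell_\psi(a)=-2\sqrt g$ by \eqref{eq:lower}. By equivariance, $D$ kills $\varphi[l_m,\nu_m,a^0_m]$. Hence $D\psi_m/\sqrt{\eps_m}\to Da$.

Let $\fp'$ be a complement of $\RR D$ in $\fp$. The linear maps
$$\RR\times\fp'\longrightarrow V,\qquad(\kappa,h')\longmapsto(\kappa\,\eps_m^{-1/2}D+h')\psi_m$$
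converge to $(\kappa,h')\mapsto\kappa Da+h'\psi$. The real product of this last vector with $a$ is $\kappa$, so the limit map is injective. For large $m$ we therefore have $\fs_{\psi_m}=0$, and Lagrange's rule gives the unique multiplier $h_{\eps_m}=\kappa_m\eps_m^{-1/2}D+h'_m$. Moreover $(\kappa_m,h'_m)$ converges to a solution of $\kappa Da+h'\psi=-W\psi$. The real product with $a$ gives $\kappa=\sqrt g$.

For the last assertion, take a smooth local section $\sigma$ of $\mu$ through $\psi_\eps$. We have $F\le E\circ\sigma$, with equality at $\rho+\eps\eta$, and the differential of $E\circ\sigma$ at this point is $-h_\eps$.
\end{proof}

\begin{remark}
Suppose that $\Delta$ spans $\fa^*$. Over regular points, the spaces $\fs_\psi$ are infinitesimal stabilizers for $T$, so they are finite in number. Since $\mu(\psi)$ vanishes on $\fs_\psi$, the assumption of Theorem~\ref{th:pot} holds outside finitely many hyperplanes of the facet.
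\end{remark}

\section{Two-body interactions}\label{sec:two}

\begin{nota}
Let $U_2\subset\operatorname{End}V$ be the span of the products $XY$ with $X,Y\in\fg$. Let $\cW$ be the real space of Hermitian elements of $U_2$.
\end{nota}

In this section $V$ is irreducible. A two-body operator reaches only a small part of $V$ from a given $\psi$. The next lemma shows that this part is enough.

\begin{lemma}\label{lem:two}
Let $D\in\fa$ and $\psi\ne0$ with $D\psi=0$. Assume that $(A+A^*)\psi\in\fp\psi$ for every $A\in U_2$ of nonzero level. Then $V_0^\perp\subset\fp\psi$.
\end{lemma}

\begin{proof}
For $t\ne0$ set $M_t=\fg_t\psi\subset V_t$. If $Z\in\fg_t$, the operator $A=t^{-1}DZ$ satisfies $A\psi=Z\psi$ and $A^*\psi=0$. So $M_t\subset\fp\psi$, and it remains to prove that $M_t=V_t$.

Applying $\Pi_t$ to the assumption, we get $A\psi\in M_t$ for all $A\in U_2$ of level $t\ne0$. In particular
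\begin{equation}\label{eq:stable}
\fg_sM_t\subset M_{s+t}\qquad\text{if }t\ne0\text{ and }s+t\ne0 .
\end{equation}
Define $M_0=\{x\in V_0:\ \fg_ux\subset M_u\text{ for all }u\ne0\}$. It contains $\psi$. It is stable under $\fg_0$, by \eqref{eq:stable} and the identity $XYx=YXx+[X,Y]x$.

We claim that $YZ\psi\in M_0$ for $Y\in\fg_{-t}$, $Z\in\fg_t$ and $t\ne0$. Let $X\in\fg_u$ with $u\ne0$. If $u\ne-t$, both terms of
$$XYZ\psi=Y(XZ\psi)+[X,Y]Z\psi$$
belong to $M_u$ by \eqref{eq:stable}. If $u=-t$, write $YZ\psi=ZY\psi+[Y,Z]\psi$. The previous case applies to $ZY\psi$, and $[Y,Z]\psi\in M_0$. This proves the claim.

Thus $\bigoplus_tM_t$ is a nonzero $\fg$-submodule of $V$. It is equal to $V$.
\end{proof}

\begin{theo}\label{th:generic}
Let $\rho$ be a regular point of the relative boundary of $\Delta$. For almost every $W\in\cW$, we have $G(\rho,\eta)>0$ for all $\eta$ in the relative interior of $C_\rho$.
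\end{theo}

\begin{proof}
Choose $D$ as in Lemma~\ref{lem:rule}. Write $W=W_0+W'$, where $W_0$ has level $0$ and $W'$ is a sum of terms of nonzero levels. The fiber $\mu^{-1}(\rho)$ is contained in $V_0$, so the minimizers depend only on $W_0$. Fix $W_0$ and a minimizer $\psi$.

By Lemma~\ref{lem:rule}, $Z_\psi\not\subset V_0$. Equivalently, $V_0^\perp\not\subset\fp\psi$. By Lemma~\ref{lem:two}, the $W'$ such that $W'\psi\in\fp\psi$ form a proper subspace. Since $W'\psi$ is the component of $W\psi$ in $V_0^\perp$, we have $W\psi\notin\fp\psi$ outside this subspace. Proposition~\ref{prop:vanish} then gives $G(\psi,\eta)>0$. The same proposition shows that the exceptional set of $W$ is semialgebraic, and Fubini's theorem shows that it is negligible.
\end{proof}

This proves the first assertion of Theorem~\ref{thi:generic}. A change of orbitals by $k\in{\rm U}(r)$ replaces $W$ by $k^{-1}Wk$, which preserves the Lebesgue measure of $\cW$. So the second assertion follows from Fubini's theorem again.

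\section{The case $V=\Lambda^N\CC^r$}\label{sec:fermions}

\begin{nota}
Now $K={\rm U}(r)$, $3\le N\le r-3$, and $\fp$ is the space of Hermitian one-body operators. For $e\in\fa=\RR^r$ we write $e_J=\sum_{j\in J}e_j$. The {\it distance} between two $N$-subsets $I,J$ is $|I\setminus J|$. For a unit vector $u\in\CC^r$, let $\hat n(u)=a^\dagger(u)a(u)\in\fp$. We call $u$ an {\it empty orbital} of $\psi$ if $\hat n(u)\psi=0$. A {\it simple eigenvector} is an eigenvector for a simple eigenvalue.
\end{nota}

\subsection{From one eigenvector to all}

\begin{lemma}\label{lem:irred}
Let $Q$ be a homogeneous polynomial of positive degree on $\operatorname{End}V$. Suppose that $Q(\psi\psi^*)\ne0$ for one simple eigenvector $\psi$ of one operator $W+h$ with $h\in\fp$. Then, for $h$ outside a proper algebraic subset of $\fp$, all eigenvectors of $W+h$ are simple and satisfy $Q(\psi\psi^*)\ne0$.
\end{lemma}

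\begin{proof}
Consider the polynomial $P(h)=\det_V(W+h)$ on $\fg$. Its part of highest degree is $\det_V(h)$. The group ${\rm PGL}_r$ is connected and has no nontrivial character, so each irreducible factor of $\det_V(h)$ is invariant under conjugation. On diagonal matrices such a factor is a symmetric divisor of $\prod_Je_J$. The symmetric group permutes the pairwise nonproportional forms $e_J$ transitively. Hence $\det_V(h)$ is irreducible, and so is $P$.

Set $R(h)=Q(\operatorname{adj}(W+h))$, where $\operatorname{adj}$ denotes the adjugate. Let $h\in\fp$ with $P(h)=0$. If the kernel of $W+h$ is a line $\CC\psi$, the adjugate is a nonzero multiple of $\psi\psi^*$. Otherwise it is zero. So the assumption implies that $P$ does not divide $R$.

The polynomial $P(h-x)$ is irreducible in $(h,x)$ and has constant leading coefficient in $x$. Its resultant with $R(h-x)$ with respect to $x$ is therefore a nonzero polynomial in $h$. The conclusion holds wherever this resultant does not vanish.
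\end{proof}

The lemma applies to the condition $\fs_\psi=0$, which is the nonvanishing of the Gram determinant $\det\big(\la\psi,(X_aX_b+X_bX_a)\psi\ra\big)$ for a basis $(X_a)$ of $\fp$. It also applies to the absence of empty orbitals, which is the nonvanishing of $\det\mu(\psi)$.

\subsection{Strong potentials}

\begin{lemma}\label{lem:basis}
If $W\notin\fp$, there is an orthonormal basis of $\CC^r$ in which
\begin{equation}\label{eq:good}
\la J|W|I\ra\ne0\qquad\text{for all $I,J$ at distance $2$.}
\end{equation}
\end{lemma}

\begin{proof}
The matrix coefficients of $k^{-1}Wk$ are analytic in $k\in K$, so it suffices to treat one pair $I,J$. The module $\operatorname{End}V$ is the sum of pairwise nonisomorphic irreducible modules $\mathcal E_j$, for $0\le j\le\min(N,r-N)$. We have $\mathcal E_0\oplus\mathcal E_1=\fg$, and $\mathcal E_j$ contains $a^\dagger(u_1)a(v_1)\cdots a^\dagger(u_j)a(v_j)$ for each orthonormal family $u_1,v_1,\dots,u_j,v_j$.

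Let $j\ge2$. Take for $u_1,u_2$ the basis vectors indexed by $J\setminus I$, and for $v_1,v_2$ those indexed by $I\setminus J$. For $m>2$ take $u_m,v_m=(x_m\pm y_m)/\sqrt2$, where the $x_m$ and the $y_m$ are distinct basis vectors indexed by $I\cap J$ and by the complement of $I\cup J$ respectively. The resulting operator has a nonzero $(J,I)$ entry.

So $|J\ra\la I|$ has a nonzero component in each $\mathcal E_j$ with $j\ge2$, and the submodule it generates contains all of these. Hence $W$ is not orthogonal to all its conjugates.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\psi(\delta)=\psi_0+\delta\psi_1+O(\delta^2)$. Let $X_m\in\fp$ tend to $X$, with $X_m\psi(\delta_m)=0$ for a sequence $0\ne\delta_m\to0$. Then $X\psi_0=0$. Moreover $\la J|X\psi_1\ra=0$ for each $J$ at distance at least $2$ from all determinants occurring in $\psi_0$.
\end{lemma}

\begin{proof}
The first assertion is clear. For such a $J$ we have $\la J|X_m\psi_0\ra=0$. Divide $\la J|X_m\psi(\delta_m)\ra=0$ by $\delta_m$ and pass to the limit.
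\end{proof}

We now assume \eqref{eq:good} and set $I=\{1,\dots,N\}$. For general $e\in\fa$ and small $\delta$, the operator $W+e/\delta$ has a simple eigenvector
$$\psi(\delta)=|I\ra-\delta\sum_{J\ne I}\frac{\la J|W|I\ra}{e_J-e_I}\,|J\ra+O(\delta^2).$$
Let $\tau(e)$ be the part of this sum in which $J$ is at distance $2$ from $I$. An element $X\in\fp$ killing $|I\ra$ is block diagonal for $I$ and its complement, so it preserves the distance to $I$. By Lemma~\ref{lem:limit}, any limit $X$ of elements of $\fs_{\psi(\delta_m)}$ satisfies
\begin{equation}\label{eq:tau}
X|I\ra=0,\qquad X\tau(e)=0 .
\end{equation}

\begin{lemma}\label{lem:empty}
Under \eqref{eq:good}, some $W+h$ has a simple eigenvector with no empty orbital.
\end{lemma}

\begin{proof}
Suppose the contrary. Then for general $e$, \eqref{eq:tau} has a solution $X=\hat n(u)$. The vector $u$ is supported on $\{N+1,\dots,r\}$, and $a(u)\tau(e)=0$. So the skew-symmetric matrices
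$$\tau^{ij}=\left(\frac{w^{ij}_{ab}}{e_a+e_b-e_i-e_j}\right)_{N<a,b\le r},\qquad i<j\le N,$$
have a common nonzero kernel vector. Here, for $a\ne b$, $w^{ij}_{ab}$ is up to sign one of the nonzero coefficients in \eqref{eq:good}.

Each principal Pfaffian of $\tau^{12}$ of even size is a nonzero rational function of $e$. Indeed, the iterated residue along the denominators of one perfect matching isolates the term of that matching. If $r-N$ is even, $\tau^{12}$ is thus invertible for general $e$.

If $r-N$ is odd, the kernel of $\tau^{12}$ is spanned by the vector $v$ of its signed maximal Pfaffians. The entries of $v$ are nonzero and independent of $e_3$. An entry of $\tau^{13}v$, as a function of $e_3$, has distinct simple poles with nonzero residues. So $\tau^{13}v\ne0$ for general $e$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:fano}
If $(N,r)=(3,7)$ and \eqref{eq:good} holds, some $W+h$ has a simple eigenvector $\psi$ with $\fs_\psi=0$.
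\end{lemma}

\begin{proof}
It suffices to find $e$ for which $\tau(e)$ is defined and \eqref{eq:tau} has only the solution $X=0$, since this is an open condition on $e$. We use the lines of the Fano plane
$$123,\quad145,\quad167,\quad246,\quad347,\quad257,\quad356 .$$
They are pairwise at distance $2$, and their indicator vectors form a basis of $\RR^7$.

Let $e^\circ=(2,-1,1,2,-2,1,-1)$. Among the $J$ at distance $2$ from $I=123$, the equality $e^\circ_J=e^\circ_I$ holds exactly for $J=145,167,246,347$. For general $e'$ we get
$$\delta\,\tau(e^\circ+\delta e')=\tau_0+\delta\tau_1+O(\delta^2),$$
where $\tau_0$ is supported on these four lines and $\tau_1$ has nonzero coefficients on $257$ and $356$. By the choice of $e'$, the squared moduli $p_1,\dots,p_4$ of the coefficients of $\tau_0$ can take any positive values. The matrix $\mu(\tau_0)$ is diagonal, with entries
$$p_1+p_2,\quad p_3,\quad p_4,\quad p_1+p_3+p_4,\quad p_1,\quad p_2+p_3,\quad p_2+p_4 .$$
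We choose $e'$ so that they are distinct.

Suppose that \eqref{eq:tau} has a solution of norm one for each $e=e^\circ+\delta_me'$, where $\delta_m\to0$. Let $X$ be a limit of these solutions. It kills $|I\ra$ and $\tau_0$. So it commutes with $\mu(\tau_0)$ and is diagonal. It then kills the first five lines, and by Lemma~\ref{lem:limit} also the last two. Hence $X=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thi:all}}

By Lemmas~\ref{lem:irred} and \ref{lem:basis}, the first assertion follows from the next statement.

\medskip
\noindent\underline{Claim.} {\it If $r\ge7$ and \eqref{eq:good} holds, some $W+h$ has a simple eigenvector $\psi$ with $\fs_\psi=0$.}

\medskip
Lemma~\ref{lem:fano} treats $(3,7)$. The exchange of particles and holes preserves $\fp$ and \eqref{eq:good}, so the claims for $(N,r)$ and $(r-N,r)$ are equivalent. It is therefore enough to pass from $(N,r)$ to $(N,r+1)$.

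Let $W$ act on $\Lambda^N\CC^{r+1}$ and set $\hat n=a_{r+1}^\dagger a_{r+1}$. The compression $W'$ of $W$ to $\ker\hat n=\Lambda^N\CC^r$ satisfies \eqref{eq:good}. By induction, some $W'+h'$ has a simple eigenvector $\psi_0$ which is killed by no nonzero Hermitian one-body operator of $\CC^r$. In particular $a(u)\psi_0\ne0$ for all nonzero $u\in\CC^r$. It follows that, for the group ${\rm U}(r+1)$, we have $\fs_{\psi_0}=\RR\hat n$.

By the slice theorem, if $\psi$ is close to $\psi_0$, then $\fs_\psi$ is conjugate to a subspace of $\RR\hat n$. So either $\fs_\psi=0$ or $\psi$ has an empty orbital. For large $s$, the operator $W+h'+s\hat n$ has a simple eigenvector close to $\psi_0$. Hence so does $W+h$, for all $h$ in a nonempty open subset of $\fp$. By Lemmas~\ref{lem:irred} and \ref{lem:empty}, for general $h$ this eigenvector has no empty orbital. This proves the claim.

\medskip
The second assertion holds because $\mu$ is a submersion at each vector with $\fs_\psi=0$. For the third, let $\psi$ be the ground state of $W+h$, and suppose that a ground state of $W+\tilde h$ has the same density matrix. Both states minimize $W$ on the same fiber of $\mu$, so $\psi$ is also a ground state of $W+\tilde h$. It is then an eigenvector of $\tilde h-h$, which is scalar by the first assertion. \hfill$\square$

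\subsection{The force of a fixed interaction}

Let $D$ define a proper face of $\Delta_{N,r}$. Let $K^D$ and $\fp^D$ be its centralizers in $K$ and $\fp$. For $(k,h_0)\in K\times\fp^D$, set $W_k=k^{-1}Wk$. A {\it pinned ground state} for $(k,h_0)$ is a ground state of the compression of $W_k+h_0$ to $V_0$. These are the states obtained by minimizing the energy under the selection rule, in the orbitals given by $k$.

\begin{coro}\label{cor:fixed}
Under the assumptions of Theorem~\ref{thi:all}, the following holds for almost every $(k,h_0)$. If $\psi$ is a pinned ground state and $\mu(\psi)$ is $K^D$-conjugate to a regular point of the face, then the coefficient $G$ of $W$ at the density matrix $\mu(k\psi)$ is positive in all directions pointing into the interior of $\Delta_{N,r}$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:rule}, the fiber of $\mu$ through $\psi$ lies in $V_0$. So $\psi$ is a minimizer for $W_k$. By Proposition~\ref{prop:vanish}, it suffices to show that the set of $(k,h_0)$ having a pinned ground state with $W_k\psi\in\fp\psi$ is negligible.

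This set is semialgebraic. Suppose that it has an interior point. On a smaller open set we can then choose, smoothly in $(k,h_0)$, such a $\psi$ and an $h'\in\fp$ without component of level $0$, so that $\psi$ is an eigenvector of $W_k+h_0+h'$. For each real $s$, the vector $k\psi$ is an eigenvector of $W+\Theta_s(k,h_0)$, where
$$\Theta_s(k,h_0)=k\,(h_0+h'+sD)\,k^{-1},$$
and it is killed by $kDk^{-1}\ne0$.

Fix $(k,h_0)$. Differentiate $\Theta_s$ in the direction $(kY/s,\dot h_0)$, with $Y\in\operatorname{Lie}K$, and conjugate by $k^{-1}$. As $s\to\infty$, the result tends to
$$[Y,D]+\dot h_0+\frac{\partial h'}{\partial h_0}\,\dot h_0 .$$
This linear map of $(Y,\dot h_0)$ is onto $\fp$. So for large $s$ the image of $\Theta_s$ has an interior point. This contradicts the first assertion of Theorem~\ref{thi:all}.
\end{proof}

\end{document}
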